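\documentclass[12pt,envcountsame,envcountsect]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newcommand\calP{{\mathcal P}}
\newcommand\mycase[1]{\par\vspace{1ex}\noindent{\bf #1}}
\newcommand\algobox[1]{\begin{center}\fbox{\parbox[c]{0.95\textwidth}{#1}}\end{center}}

\begin{document}

\title{A Two-Phase Algorithm for Online Bin Packing with Known Optimum
with Competitive Ratio $\mathbf{37/24}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In online bin packing with known optimum, the algorithm is told in advance
how many bins an optimal packing uses. Several lower bounds have been proved
for this problem, but it has remained open whether the information helps.

We show that it does. We give an algorithm with asymptotic competitive ratio
$37/24<1.5417$. This improves the previous upper bound of about $1.578$, and
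it is below the lower bound of $1.54278$ for deterministic algorithms that do
not know the optimum. The algorithm adapts the two-phase approach and the
amortized weight analysis developed for bin stretching. We also show that the
optimal absolute ratio is exactly $5/3$, the same as without the information.
\end{abstract}

\section{Introduction}

In {\sc Online Bin Packing}, items of size at most $1$ are revealed one at a
time, and each must be assigned to a bin of capacity $1$ before the next one
is seen. The cost is the number of bins used. The classical lower bounds rely
on the fact that the algorithm does not know when the input ends, so that it
has to compete with the optimum of every prefix.

Suppose now that the optimal number of bins $m$ is announced at the start. An
online algorithm still cannot match the optimum, and there are two natural
ways to compensate it. If it gets $m$ enlarged bins, we obtain {\sc Online Bin
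Stretching}~\cite{AR}. If it gets more than $m$ bins of the original capacity,
we obtain {\sc Bin Packing with Known Optimum}, the subject of this paper. For
the first problem the announcement has long been known to be valuable. We
prove that it is valuable for the second one, too.

\smallskip\noindent{\bf History.}
Epstein and Levin~\cite{EL} proved a lower bound of $1.30556$ on the asymptotic
competitive ratio with known optimum. Balogh and B\'ek\'esi~\cite{BB} raised
it to $1.32312$, and Balogh, B\'ek\'esi, D\'osa, Epstein and
Levin~\cite{variants} to $87/62\approx1.4032$. The last paper also points out
the difficulty of using the value of the optimum in the design of algorithms.

Indeed, as far as we know, the only upper bounds so far come from algorithms
that ignore $m$. Advanced Harmonic has ratio at most $1.57829$~\cite{AH}, and a
recent preprint tunes its parameters to reach $1.57822$~\cite{Martin}. No
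deterministic algorithm that ignores $m$ has asymptotic ratio below
$1.54278$~\cite{LB}. The optimal absolute ratio of such algorithms is
$5/3$~\cite{absolute}.

\smallskip\noindent{\bf Our contributions.}
We present an algorithm that, given $m$, uses at most
$\frac{37}{24}m+O(m^{2/3})$ bins (Theorem~\ref{thm:main}). As
$37/24=1.541\overline{6}$, knowing the optimum strictly decreases the best
deterministic asymptotic ratio of bin packing. The exact asymptotic ratio
remains open. For the absolute ratio we give a complete answer: five bins can
be forced for $m=3$, so the optimal ratio is $5/3$ (Theorem~\ref{thm:abs}).

Our method comes from the bin stretching algorithm of B\"ohm, Sgall, van Stee
and Vesel\'y~\cite{BSSV}, which refines the two-phase scheme
of~\cite{KK,GKB}. There, the first phase uses $m$ to build up a stock of
lightly loaded bins, and the second phase spends this stock. The analysis
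amortizes over all bins, using a weight that combines the size of a bin with
the number of large items in it. We follow the same plan. The new ingredients
are a test that limits the stock for all sizes of light bins simultaneously,
and rules that renew the stock while it is being spent.

\smallskip\noindent{\bf Related work.}
Packing similar items together, while keeping some bins nearly empty for large
items that may come later, is the basis of the refinements of the Harmonic
algorithm~\cite{LL,Seiden,HS,AH}. In particular, we match partial bins by Best
Fit much as Advanced Harmonic~\cite{AH} matches its containers. Weights of the
form ``size plus bonus'' are familiar from the analysis of First
Fit~\cite{DS}.

In the advice model, the designer chooses which information about the input
the algorithm receives. Ratio $3/2$ is possible given the number of items of
size in $(1/2,2/3]$~\cite{BKLL}, and ratio $1.47012+\varepsilon$ with a
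constant number of suitably chosen bits~\cite{ADKRR}; see also~\cite{FGKS}.
These algorithms need information about the item sizes that is not determined
by $m$, so they do not apply here.

\subsection{Definitions and notation}

The problem {\sc Bin Packing with Known Optimum} is the following.

\noindent{\bf Input:} an integer $m$, followed by items $i_1,i_2,\ldots$ of
sizes $s(i)\in(0,1]$. Each item has to be assigned to a bin, permanently, when
it arrives.

\noindent{\bf Output:} a packing of the items into bins of capacity $1$.

\noindent{\bf Guarantee:} an optimal offline packing uses $m$ bins.

\noindent{\bf Goal:} use as few bins as possible.
\smallskip

All algorithms are deterministic. If $c(m)$ is the largest cost of an algorithm
on inputs with optimum $m$, then its {\em asymptotic ratio} is
$\limsup_m c(m)/m$ and its {\em absolute ratio} is $\sup_m c(m)/m$. It makes no
difference if the optimum is only guaranteed to be at most $m$, as items of
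size $1$ can be appended.

The {\em size} $s(A)$ of a bin $A$ is the total size of its items. A packing
$\calP$ is identified with the set of its non-empty bins. Functions on items
are extended to bins, and functions on bins to packings, by summation. We
write $x^+=\max\{x,0\}$, and $X\lesssim Y$ for $X\le Y+O(m^{2/3})$.

\section{Algorithm}

Consider $m$ items slightly larger than $1/7$, then $m$ items slightly larger
than $1/3$, and finally $m$ items slightly larger than $1/2$. Packing each size
separately takes $5m/3$ bins. To do better, we leave some bins {\em light}, so
that they can later receive a huge item or a whole group of equal items. The
risk is that they never do. However, if a light bin of size $\theta$ stays
unused, then the groups and huge items that pass it over have size above
$1-\theta$. Since the total size is at most $m$, we can compute how many light
bins we can afford. For $\theta=1/7$ it is $0.45m$, and this allowance is
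available from the very first item on.

In the first phase we create light bins from the smaller items, until the
allowance runs out. This alone saves too little: only $0.075m$ bins in the
example. In the second phase we therefore let items above $1/3$ form light bins
as well. When two such items are put into a light bin, we try to replace that
bin by a new light bin with a third such item, which is worth much more.

Whenever the algorithm has to refuse a light bin, some affordability constraint
is tight. We turn one or two of these tight constraints into a lower bound on
the total weight of the packing. Individual bins may have negative weight, so
the bound holds only in the amortized sense.

\begin{theorem}\label{thm:main}
There is an algorithm for {\sc Bin Packing with Known Optimum} that uses at
most $\frac{37}{24}m+O(m^{2/3})$ bins.
\end{theorem}

We start by reducing the number of sizes. Fix a multiple $K$ of $84$ with
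$K=\Theta(m^{1/3})$. Items of size at most $1/K$ are packed by Next Fit into
boxes of capacity $1/6$. When a box is opened, it is passed on as an item of
size $1/6$. All other sizes are rounded up to multiples of $1/K^2$.

The algorithm works in {\em steps}. A step is triggered by an item of some size
$z$ and places one or more copies of it, of total size at most $2$. One copy is
the item itself, and the others reserve space for the next items of size $z$.
An item triggers a step only if no such space is available. From now on we
treat all placed copies as items.

\begin{lemma}\label{l:round}
Let $f(x)=cx+f_0(x)$, where $0\le c\le1$, $0\le f_0\le1$, the function $f_0$
vanishes on $(0,\frac16]$, and it is constant on each interval $(a,a']$ given
by consecutive numbers among
$\frac16,\frac3{14},\frac14,\frac27,\frac13,\frac12,1$. If $f$ sums to at most
$F$ on every collection of sizes with total at most $1$, then every packing
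$\calP$ of the algorithm has $f(\calP)\lesssim Fm$.
\end{lemma}
\begin{proof}
The original items have total at most $Fm$. The listed numbers are multiples of
$1/K^2$, so rounding and boxing do not change $f_0$. Apart from the last box,
they increase the total size by a factor of $1+O(1/K)$. For each of the at most
$K^2$ sizes, only one step has unused copies, and these contribute $O(1)$. The
total error is $O(m/K+K^2)$.
\qed
\end{proof}

We classify the items as follows.
\[
\begin{array}{c|ccccc}
s(i)&(0,\frac16]&(\frac16,\frac14]&(\frac14,\frac13]&(\frac13,\frac12]&(\frac12,1]\\[2pt]
\hline
\mbox{~type~}&\mbox{~~tiny~~}&\mbox{~~small~~}&\mbox{~~medium~~}&\mbox{~~large~~}&\mbox{~~huge~~}
\end{array}
\]

\begin{definition}
Let $z\le1/2$ and $j=\lfloor1/z\rfloor$. A {\bf group} consists of $j$ items of
size $z$, and its {\bf gap} is $\gamma(z)=1-jz$. A {\bf base} consists of the
least number of items of size $z$ whose total size exceeds $1/9$. We denote the
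size of the base by $p(z)$.
\end{definition}

Note that $\gamma(z)<z$ and $jz>j/(j+1)\ge2/3$. Also, $p(z)=z$ for $z>1/9$, and
$p(z)\le2/9$ for tiny $z$.

\begin{definition}
The algorithm uses three types of non-empty bins:
\begin{compactitem}
\item {\bf Light bins} contain one base and nothing else.
\item {\bf Group bins} contain a group, and possibly other items.
\item {\bf Huge bins} contain a huge item, and possibly other items.
\end{compactitem}
Group bins and huge bins are called {\bf heavy}. We say that a heavy bin has a
base if it used to be light.
\end{definition}

To {\em lay down} a group or a huge item means to put it into the fullest light
bin in which it fits, called its {\em host}. If there is no host, it goes into
an empty bin. The next definition says which sets of light bins we can afford.

\begin{definition}\label{d:safe}
For $\theta\in(0,\frac12)$ let $h=h(\theta)=\max\{1-\theta,\frac23\}$. The
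{\bf slack} of a bin $A$ and the {\bf budget} are
\[
\sigma_\theta(A)=\begin{cases}
-s(A)&\mbox{if $s(A)<\theta$,}\\
1-\theta-s(A)&\mbox{if $A$ is a huge bin,}\\
h-s(A)&\mbox{otherwise,}
\end{cases}
\qquad
b(\theta)=\begin{cases}
\frac{13-37\theta}{24}&\mbox{if $\theta\le\frac13$,}\\[2pt]
\frac{13}{36}-\theta&\mbox{if $\theta\ge\frac13$.}
\end{cases}
\]
A packing $\calP$ is {\bf safe} if $\sigma_\theta(\calP)\le b(\theta)m$ for
every $\theta$ that is the size of a light bin of $\calP$.
\end{definition}

\algobox{{\bf One step of the algorithm, for an item of size $z$:}

In the first phase, $z$ is {\em eligible} if $z\le2/7$. In the second phase,
$z$ is eligible if $z\le2/7$ or $1/3<z<3/7$. Apply the first rule that is
applicable.
\medskip
\begin{compactenum}[(1)]
\item If the item is huge, lay it down. If it has a host, also put a second
copy into an empty bin, called the {\em twin} of the host.
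\item If the item fits into a heavy bin, pack it there.
\item If $z$ is eligible, put a base into an empty bin, provided that the
resulting packing is safe.
\item If $z$ is eligible and not tiny, and its group has a host, lay down a
group and put a base into an empty bin, provided that the resulting packing is
safe. We call this a {\em swap}.
\item Lay down a group. We call this group {\em plain}.
\end{compactenum}
}

A step that applies rule~(5) to an eligible size is a {\em rejection}. In a
rejection, consider the last packing that was tested and found unsafe. It comes
from rule~(4) if $z$ is not tiny and its group has a host, and from rule~(3)
otherwise. The largest $\theta$ for which it violates Definition~\ref{d:safe}
is the {\em witness} of the rejection.

{\bf The first phase ends} with the first rejection whose item is tiny or whose
witness lies in $(1/7,2/9]$. All later steps form the second phase. This
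completes the description of the algorithm.

\begin{lemma}\label{l:safe}
The packing is safe after every step. If the final packing $\calP$ has a light
bin, then $|\calP|\lesssim\frac{37}{24}m$.
\end{lemma}
\begin{proof}
Rules (3) and (4) test safety. The other rules create no light bin, so it
suffices to show that they do not increase $\sigma_\theta$ when $\theta$ is the
size of a light bin. This is clear for rule~(2).

Suppose that we lay down a group of size $\lambda$. If it has a host of size at
least $\theta$, the slack decreases by $\lambda$. Otherwise the group does not
fit into the light bin of size $\theta$. Then $\lambda>h$, and the slack changes
by $h-\lambda<0$. Similarly, if a huge item of size $z$ has a host of size at
least $\theta$, then rule~(1) changes the slack by at most $1-\theta-2z<0$.
Otherwise $z>1-\theta$, and each copy changes the slack by $1-\theta-z<0$.

For the second claim, let $\theta$ be the smallest size of a light bin. All bins
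then have size at least $\theta$. By Lemma~\ref{l:round}, both $s(\calP)$ and
the number of huge items are $\lesssim m$. If $\theta\le1/3$, safety gives
\[(1-\theta)|\calP|\lesssim(1+b(\theta))m=\tfrac{37}{24}(1-\theta)m\,.\]
If $\theta>1/3$, it gives
$\frac23|\calP|\lesssim\big(1+(\theta-\frac13)+b(\theta)\big)m=\frac{37}{36}m$.
\qed
\end{proof}

For the rest of the proof we assume that {\em the final packing has no light
bin}, and we denote its number of bins by $N$. First we collect the properties
of rejections.

\begin{lemma}\label{l:witness}
Let $\calP$ be the packing just before a rejection of size $z$ with witness
$\theta$.
\begin{compactenum}[\rm(i)]
\item We have $1/9<\theta\le p(z)$. If $z$ is not tiny, then $\theta>\gamma(z)$.
\item We have $\sigma_\theta(\calP)\ge b(\theta)m-2$.
\item Every heavy bin of $\calP$ of size at most $1-\theta$ has a base of size
at least $\theta$, or is the twin of a bin with such a base.
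\end{compactenum}
\end{lemma}
\begin{proof}
The tested step increases the slack by at most $2$, which gives (ii). If
$\theta=p(z)$, then (i) is clear. In this case (iii) holds because rule~(2) did
not apply, so all heavy bins have size above $1-z\ge1-\theta$.

Otherwise $\theta$ is the size of a light bin $X$ of $\calP$. As $\calP$ is safe,
the tested step increases $\sigma_\theta$. We have seen that laying down a
group does not increase it. So the new base does, and $\theta\le p(z)$. Suppose
that $z$ is not tiny and $\theta\le\gamma(z)$. Then the group has a host of size
at least $\theta$, and the tested swap changes the slack by $-jz+(h-z)<0$, a
contradiction. This proves (i).

For (iii), consider the step that created $X$. Its item, of size at most
$\theta$, did not fit into any heavy bin. If the step was a swap, its group has
size above $1-\theta$ as well. Hence a heavy bin of size at most $1-\theta$ became
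heavy in a later step, and its group or huge item would have fitted into $X$.
The host chosen in that step therefore had size at least $\theta$.
\qed
\end{proof}

The twins allow us to disregard huge items in the analysis. The {\em core}
$\calP^\circ$ of a packing $\calP$ is obtained by deleting from each huge bin
everything except its base. What remains of such a bin is regarded as a light
bin, and huge bins without a base disappear.

We now define the weights. They depend on a parameter $\eta\in[0,2/21]$, which
we choose later according to the run of the algorithm.

\begin{definition}
Let $\eta'=\min\{3\eta/7,1/70\}$. The {\bf bonus} $u(i)$ is $\eta'$ for small
items, $\eta-\eta'$ for medium items, $\eta$ for large items, and $0$ otherwise.
The {\bf weight} of a bin is
\[
w(A)=s(A)+u(A)-\begin{cases}
0&\mbox{if $A$ is light,}\\
6/7&\mbox{if $A$ is a group bin,}\\
1/2&\mbox{if $A$ is a huge bin.}
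\end{cases}
\]
\end{definition}

\begin{lemma}\label{l:core}
Let $\calP$ be the packing just before a rejection with witness $\theta$. Then
\begin{compactenum}[\rm(i)]
\item $\sum_{A\in\calP^\circ}\sigma_\theta(A)^+\ge b(\theta)m-2$, and
\item $w(\calP)-\beta\sigma_\theta(\calP)\ge
w(\calP^\circ)-\beta\sigma_\theta(\calP^\circ)$ for every $\beta\in[0,1]$.
\end{compactenum}
\end{lemma}
\begin{proof}
We compare the contributions of the huge bins with those of their remains in
the core. Claim (i) then follows from Lemma~\ref{l:witness}(ii).

A huge bin that has no base and is not a twin has positive weight and, by
Lemma~\ref{l:witness}(iii), negative slack. The other huge bins form pairs
$A,A'$, where $A$ has a base of some size $\rho$ and $A'$ is its twin. Let
$A^\circ$ be the corresponding light bin. Clearly $w(A)+w(A')\ge w(A^\circ)$. If
$\rho\ge\theta$, the slack of the pair is at most
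$2(1-\theta)-\rho-1<\sigma_\theta(A^\circ)$, which suffices for both claims.

If $\rho<\theta$, both bins have size above $1-\theta$ by
Lemma~\ref{l:witness}(iii). Their slack is negative, which suffices for (i). Put
$t=1/2-\theta$. A huge bin $B$ satisfies
\[w(B)-\beta\sigma_\theta(B)=u(B)+(1+\beta)(s(B)-\tfrac12)-\beta t\,.\]
Since $s(A)-\frac12>\rho$ and $s(A')-\frac12>t$, the pair contributes at least
\[u(A^\circ)+(1+\beta)\rho+(1-\beta)t\ \ge\
w(A^\circ)-\beta\sigma_\theta(A^\circ)\,,\]
which proves (ii).
\qed
\end{proof}

\medskip\noindent{\bf Inputs that end in the first phase.}
Here it is enough to count items.

\begin{lemma}\label{l:first}
If the first phase never ends, then $N\lesssim\frac{23}{15}m$.
\end{lemma}
\begin{proof}
There is no group of tiny items, and every witness is at most $1/7$ or lies in
$(2/9,2/7]$. In both cases below we define a value $v$ which is $0$ for tiny
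items, $1/2$ for large items and $1$ for huge items. The value of a non-huge
item is at most $3/2$ times its size, so a feasible bin without a huge item has
value at most $3/2$. Apart from tiny items, a huge item can share a bin either
with one large item, or with at most two small or medium items of total size
below $1/2$.

\mycase{Case 1:} Some rejection has a witness $\theta\in(2/9,2/7]$. Give small
items value $1/4$ and medium items value $1/3$. Every feasible bin has value at
most $19/12$.

Just before this rejection, all group bins have size above $1-\theta$. This
follows from Lemma~\ref{l:witness}(iii), as $2/3+\theta>1-\theta$. So only light
bins of size at least $\theta$ have positive slack in the core, and each has
slack at most $1-2\theta$. The function $b(\theta)/(1-2\theta)$ is decreasing and
equals $17/72$ at $2/7$. By Lemma~\ref{l:core}(i), there are at least
$\frac{17}{72}m-O(1)$ bases of size above $2/9$. Each is a single item of value
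at least $1/4$. Every final bin has value at least $1$ without its base. By
Lemma~\ref{l:round},
$N\lesssim(\frac{19}{12}-\frac{17}{288})m<\frac{23}{15}m$.

\mycase{Case 2:} All witnesses are at most $1/7$. By
Lemma~\ref{l:witness}(i), groups of items of size in
$(1/5,3/14]\cup(1/4,2/7]$ arise only in swaps, since their gap is at least
$1/7$. Use the values $1/5$ on $(1/6,3/14]$, $1/4$ on $(3/14,2/7]$, and $1/3$ on
$(2/7,1/3]$. A swap places $j+1$ items, so every step that creates a group
places items of total value at least $1$. Hence $N$ is at most the total value.
As $2/7+3/14=1/2$, a feasible bin has value at most
$1+\frac13+\frac15=\frac{23}{15}$, and Lemma~\ref{l:round} applies.
\qed
\end{proof}

\medskip\noindent{\bf Inputs that reach the second phase.}
A group with gap above $1/7$ has size below $6/7$, and its bonus has to make up
the difference. For $\gamma\ge0$ put $\delta=(\gamma-1/7)^+$ and
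\[D(\gamma)=\max\Big\{\frac\delta2,\
\min\Big\{\frac{7\delta}{12},\ \frac\delta3+\frac1{70}\Big\}\Big\}\,.\]
The function $D$ is non-decreasing. It is at most $\delta/3+1/70$ for
$\gamma\le8/35$, and it equals $\delta/2$ for $\gamma\ge8/35$. The {\em demand} of
a group with gap $\gamma$ is $\delta/2$ if its items are large, and $D(\gamma)$
otherwise.

\begin{lemma}\label{l:weight}
\begin{compactenum}[\rm(i)]
\item If $\eta\ge D(\gamma)$, then every group bin of size at least $1-\gamma$ has
non-negative weight.
\item Suppose that at some time the packing has weight at least
$(\frac1{28}+\eta)m-O(1)$, and that all plain groups created afterwards have
demand at most $\eta$. Then $N\lesssim\frac{37}{24}m$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) Let the group in $A$ have $j$ items. Then
$6/7-s(A)\le\min\{\delta,\,6/7-j/(j+1)\}$. For $j\ge6$ this is at most $0$. For
$j\in\{4,5\}$ it is at most
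$\min\{\delta,2/35\}\le\min\{12\eta/7,2/35\}=4\eta'$. For $j=3$ the group has
bonus $\max\{12\eta/7,\,3\eta-3/70\}\ge\delta$. For $j=2$ it has bonus
$2\eta\ge\delta$, and here only $\eta\ge\delta/2$ is needed.

(ii) By the same calculation, laying down a group of demand at most $\eta$ does
not decrease the weight. A swap adds size more than $1$ and only one group, and
rules (1)--(3) clearly increase the weight. So the bound on the weight holds
also for the final packing $\calP$.

Let $f(i)=s(i)+u(i)$, plus $5/14$ if $i$ is huge. All bins of $\calP$ are heavy,
so $\frac67N=f(\calP)-w(\calP)$. A feasible bin with a huge item has bonus at
most $\eta$. Indeed, it has room for one large item, or for two small or medium
items of which at most one is medium, and $2\eta'\le\eta$. In any other feasible
bin the bonus is at most $4\eta<\eta+5/14$, as $u(i)\le4\eta\,s(i)$. By
Lemma~\ref{l:round},
\[\tfrac67N\lesssim(\tfrac{19}{14}+\eta)m-(\tfrac1{28}+\eta)m=\tfrac{37}{28}m\,,\]
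and the claim follows.
\qed
\end{proof}

It remains to find a time and a value of $\eta$ as in Lemma~\ref{l:weight}(ii).
Call a rejection {\em low} if its item is tiny or its witness lies in
$(1/7,8/35]$. The witness of a low rejection lies in $(1/9,8/35]$, and the
rejection that ends the first phase is low. Let
\[g(\theta)=\frac{\theta\,b(\theta)}{1-2\theta}\,.\]
Thus $g(\theta)m$ is the total size of the light bins if they all have size
$\theta$ and use up the budget. With $y=1-2\theta$ we have
$g=(48-37y-11/y)/96$, so $g$ is concave. Its values at $1/9$, $1/7$ and $8/35$
are $10/189$, $9/140$ and $53/665$. The linear function
$\frac1{28}+\frac13(\theta-\frac17)+\frac1{70}$ has the smaller values $1/20$ and
$11/140$ at the last two points. Therefore, on $[1/9,8/35]$,
\begin{equation}\label{eq:g}
g(\theta)\ge\tfrac{10}{189}\,,\qquad
g(\theta)\ge\tfrac9{140}\ \mbox{ if }\theta\ge\tfrac17\,,\qquad
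g(\theta)\ge\tfrac1{28}+D(\theta)\,.
\end{equation}

\begin{lemma}\label{l:groups}
Let $\calP$ be the packing just before a low rejection with witness $\theta$, let
$\eta\ge g(\theta)-1/28$, and let $A$ be a group bin of $\calP$.
\begin{compactenum}[\rm(i)]
\item If $s(A)>1-\theta$, then $w(A)\ge0$.
\item Otherwise the group in $A$ has at most three items, $\theta<1/6$,
$s(A)\ge17/21$, $\sigma_\theta(A)\le1/18$, and
$w(A)\ge\frac1{105}\ge\frac{\theta}{1-2\theta}\,\sigma_\theta(A)$.
\end{compactenum}
\end{lemma}
\begin{proof}
Claim (i) follows from (\ref{eq:g}) and Lemma~\ref{l:weight}(i). In (ii), let the
group have $j$ items. Lemma~\ref{l:witness}(iii) gives
$j/(j+1)+\theta<s(A)\le1-\theta$. Hence either $j=2$ and $\theta<1/6$, or $j=3$
and $\theta<1/8$.

Suppose that $\theta>1/7$. Then $j=2$, $s(A)\ge17/21$, and $\eta\ge1/35$
by~(\ref{eq:g}). So $w(A)\ge-\frac1{21}+\frac2{35}=\frac1{105}$. Moreover,
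$\sigma_\theta(A)\le\frac13-2\theta\le\frac1{21}$. The function
$\theta(\frac13-2\theta)/(1-2\theta)$ is decreasing on $[1/7,1/6]$ and equals
$1/105$ at $1/7$.

Suppose that $\theta\le1/7$. Then the rejected item is tiny and does not fit into
$A$. So $s(A)>5/6$ and $\sigma_\theta(A)\le\frac16-\theta\le\frac1{18}$. The
function $\theta(\frac16-\theta)/(1-2\theta)$ is decreasing on $[1/9,1/7]$ and
equals $1/126$ at $1/9$. By~(\ref{eq:g}), $\eta\ge13/756$. If $j=2$, then
$w(A)\ge-\frac1{42}+\frac{13}{378}=\frac2{189}>\frac1{105}$. If $j=3$, then
$s(A)>\frac34+\frac19>\frac67$ and $w(A)\ge12\eta/7>\frac1{105}$.
\qed
\end{proof}

\begin{lemma}\label{l:low}
Let $\theta$ be the witness of a low rejection. If all plain groups created in
this step or later have demand at most $g(\theta)-1/28$, then
$N\lesssim\frac{37}{24}m$.
\end{lemma}
\begin{proof}
Put $\eta=g(\theta)-1/28$ and $\alpha=\theta/(1-2\theta)$, and let $\calP$ be the
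packing just before the rejection. Every $A\in\calP^\circ$ satisfies
$w(A)\ge\alpha\,\sigma_\theta(A)^+$. For group bins this is
Lemma~\ref{l:groups}. A light bin with positive slack has weight at least
$\theta$ and slack at most $1-2\theta$. Lemma~\ref{l:core} with $\beta=0$ gives
\[w(\calP)\ge w(\calP^\circ)\ge\alpha(b(\theta)m-2)=(\tfrac1{28}+\eta)m-O(1)\,,\]
and we apply Lemma~\ref{l:weight}(ii).
\qed
\end{proof}

Let $\theta_1\le2/9$ be the witness of the rejection that ends the first phase,
and let $\calP_1$ be the packing just before it. Let $d$ be the largest demand
of a plain group created in this step or later. By Lemma~\ref{l:low} we may
assume that
\begin{equation}\label{eq:d}
d>g(\theta_1)-\tfrac1{28}\ge D(\theta_1)\,.
\end{equation}
Among these groups fix one of demand $d$. Let $z$ be the size of its items, and
let $\calP_2$ be the packing just before its creation.

The group that ends the first phase has demand at most $D(\theta_1)$, because it
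consists of tiny items or has gap below $\theta_1$. So the fixed group is created
in the second phase. Its gap exceeds $1/7$, as $d>0$. Hence $z$ is eligible and
not tiny, and the step is a rejection. Its witness $\theta$ satisfies
\[1/7<\gamma(z)<\theta\le z<3/7\qquad\mbox{and}\qquad d\le D(\theta)\,.\]
If $\theta\le8/35$, the rejection is low, and we are done by (\ref{eq:g}) and
Lemma~\ref{l:low}.

For $\theta>8/35$ we combine the two rejections. We choose $\eta$ and a
multiplier $\beta$ from the following table, and put
$T=\frac1{28}+\eta-\beta\,b(\theta)$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c|c}
\mbox{~range~}&\theta&\eta&\beta&\mbox{~$T$ at the endpoints~}\\\hline
\mbox{I}&~(\frac8{35},\frac14]~&\frac\theta2-\frac1{14}&\frac15&\frac{57}{1400},\ \frac{13}{224}\\
\mbox{II}&(\frac14,\frac27]&\frac\theta2-\frac1{14}&~\frac9{25}~&\frac{37}{1120},\ \frac{99}{1400}\\
\mbox{III}&(\frac27,\frac37)&~\frac37-\max\{\theta,\frac13\}~&1&\frac5{168},\ \frac{13}{126}
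\end{array}
\]
In each range $T$ is non-decreasing in $\theta$, and the last column shows that
\begin{equation}\label{eq:T}
0<T\le\tfrac{13}{126}\qquad\mbox{and}\qquad T\le\tfrac{10}{189}(1+\beta)\,.
\end{equation}
In ranges I and II we have $\eta=D(\theta)>3/70$ and $\eta'=1/70$. In range III we
have $h<5/7$, and
\begin{equation}\label{eq:III}
\mbox{every eligible size $y\ge\theta$ is large and satisfies $y+\eta\ge3/7$.}
\end{equation}
In particular, $d=3/7-z\le\eta$ in range III. So $\eta\ge d$ in all three ranges.

Define $\Phi(A)=w(A)-\beta\sigma_\theta(A)$. The next two lemmata show that the
first phase makes $\Phi$ large and that the second phase does not decrease it.

\begin{lemma}\label{l:start}
$\Phi(\calP_1^\circ)\ge Tm-O(1)$.
\end{lemma}
\begin{proof}
Put $q(A)=\sigma_{\theta_1}(A)^+/b(\theta_1)$. By Lemma~\ref{l:core}(i),
$q(\calP_1^\circ)\ge m-O(1)$. Thus it suffices to prove $\Phi(A)\ge Tq(A)$ for
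each $A\in\calP_1^\circ$.

\mycase{Case 1:} $A$ is light and has size $\rho<\theta$. Then
$\Phi(A)\ge(1+\beta)\rho$. If $\rho<\theta_1$, then $q(A)=0$. Otherwise
(\ref{eq:g}) gives
\[q(A)\le\frac{1-2\theta_1}{b(\theta_1)}=\frac{\theta_1}{g(\theta_1)}
\le\frac{189}{10}\rho\,,\]
and we use~(\ref{eq:T}).

\mycase{Case 2:} $A$ is light and has size $\rho\ge\theta$. Its base comes from
the first phase, so $\rho\le2/7$ and we are in range I or II. As $\rho>2/9$, the
base is a single item. Its bonus is at least $1/70$ in range I, and it is
$\eta-1/70$ in range II.

The ratio $(1-\theta_1-\rho)/b(\theta_1)$ increases with $\theta_1$, since
$\frac{37}{24}\rho<1$. Hence $q(A)\le\frac{216}{43}(\frac79-\rho)$. This is below
$2.76$ in range I and below $2.66$ in range II. So we need
\begin{align*}
\theta+\tfrac1{70}-\tfrac15(1-2\theta)&\ge2.76\,T&&\mbox{in range I,}\\
\theta+\eta-\tfrac1{70}-\tfrac9{25}(1-2\theta)&\ge2.66\,T&&\mbox{in range II.}
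\end{align*}
Both inequalities are linear in $\theta$, so we check the endpoints, rounding
the left sides down and the right sides up. In range I they read
$0.1342\ge0.1124$ and $0.1642\ge0.1602$. In range II they read
$0.1092\ge0.0879$ and $0.1885\ge0.1881$.

\mycase{Case 3:} $A$ is a group bin. By (\ref{eq:d}) and $\eta\ge d$,
Lemma~\ref{l:groups} applies to $\calP_1$ and $\theta_1$. If $s(A)>1-\theta_1$,
then $w(A)\ge0$, $\sigma_\theta(A)<0$ and $q(A)=0$.

Otherwise part (ii) of that lemma gives $s(A)\ge17/21>h$ and
\[Tq(A)\le\tfrac{13}{126}\cdot\tfrac1{18}\big/\,b(\tfrac16)<\tfrac1{42}\,.\]
In ranges I and II, the two large or three medium items of the group have total
bonus at least $3/35$. So
$\Phi(A)\ge w(A)\ge-\frac1{21}+\frac3{35}>\frac1{42}$. In range III,
$\Phi(A)\ge-\sigma_\theta(A)\ge\frac{17}{21}-\frac57>\frac1{42}$.
\qed
\end{proof}

\begin{lemma}\label{l:steps}
$\Phi(\calP_2^\circ)\ge\Phi(\calP_1^\circ)$.
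\end{lemma}
\begin{proof}
We show that no step between $\calP_1$ and $\calP_2$ decreases $\Phi$ of the
core. Rule~(1) does not change the core. Rule~(2) either does not change it, or
increases its weight and decreases its slack. For the other rules, note that
laying down a group of size $\lambda$ changes the slack by at most $h-\lambda$.

\mycase{Rule (3):} Let the new base have size $\rho$. If $\rho<\theta$, the slack
decreases. Let $\rho\ge\theta$. In ranges I and II we have
$\beta(h-\rho)\le\beta(1-2\theta)\le0.18<\rho$. In range III the weight increases
by at least $3/7>h-\rho$, by~(\ref{eq:III}).

\mycase{Rule (4):} Let the swap place $j+1$ items, each of size $y$ and bonus
$u$. The weight increases by $(j+1)(y+u)-6/7$, where $(j+1)y>1$. If $y<\theta$,
the slack changes by at most $h-(j+1)y<0$. If $y\ge\theta$, it changes by at most
$2h-(j+1)y<2h-1$. In ranges I and II we have $\beta(2h-1)\le0.18$, while the
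weight increases by more than $\frac17+\frac3{70}>0.18$. In range III we have
$2h-1<3/7$, while the weight increases by $3(y+\eta)-6/7\ge3/7$,
by~(\ref{eq:III}).

\mycase{Rule (5):} The group has demand at most $d\le\eta$, so the weight does
not decrease. Its gap $\gamma$ satisfies
$(\gamma-\frac17)/2\le d\le D(\theta)=(\theta-\frac17)/2$. Hence its size is at
least $1-\theta$. The size also exceeds $2/3$, so it is at least $h$, and the
slack does not increase.
\qed
\end{proof}

We now combine Lemma~\ref{l:core}(ii), Lemma~\ref{l:witness}(ii) and the last
two lemmata:
\[
w(\calP_2)=\Phi(\calP_2)+\beta\sigma_\theta(\calP_2)
\ge Tm+\beta\,b(\theta)m-O(1)=(\tfrac1{28}+\eta)m-O(1)\,.
\]
All plain groups created after $\calP_2$ have demand at most $d\le\eta$. So
Lemma~\ref{l:weight}(ii) gives $N\lesssim\frac{37}{24}m$. Together with
Lemmata~\ref{l:safe} and~\ref{l:first}, this proves Theorem~\ref{thm:main}.
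\qed

\section{Absolute ratio}

Balogh, B\'ek\'esi, D\'osa, Sgall and van Stee~\cite{absolute} gave an online
algorithm that never uses more than $5/3$ times the optimal number of bins. We
show that knowing the optimum does not improve this bound.

\begin{theorem}\label{thm:abs}
Every algorithm for {\sc Bin Packing with Known Optimum} uses at least five
bins on some input with $m=3$. Hence the optimal absolute ratio is $5/3$.
\end{theorem}
\begin{proof}
The input starts with items of total size at most $9/20$, which we measure in
{\em units} of $1/20$. If the algorithm opens a third bin for them, two items of
size $1$ force five bins. So we may describe its packing by a pair of loads.
Send five items of one unit, and continue according to the loads.
\begin{compactitem}
\item $(5,0)$: Send two items of two units. The loads become $(9,0)$, $(7,2)$ or
$(5,4)$.
\item $(4,1)$: Send an item of three units. The loads become $(7,1)$ or $(4,4)$.
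\item $(3,2)$: Send a sixth item of one unit. If the loads are now $(3,3)$,
three items of size $18/20$ force five bins, and offline each of them is packed
with two units. If the loads are $(4,2)$, send an item of three units. The loads
become $(7,2)$ or $(5,4)$.
\end{compactitem}
In every remaining situation, the items can be split into three sets
$S_1,S_2,S_3$, each of size at most $0.15$. If both loads are at least four
units, three items of size $0.85$ force five bins. Otherwise some bin $A$ has
size at least $0.35$.

Next we send three items with sizes in $(1/3,0.34)$, chosen by bisection as in
the adaptive constructions of~\cite{variants}. Call such an item a {\em
follower} if it is packed into $A$ or with an earlier one of the three, and a
{\em leader} otherwise. Each size is the midpoint of the current interval. We
keep the upper half after a follower and the lower half after a leader. The
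midpoint $\tau$ of the last interval is then larger than all followers and
smaller than all leaders. The leaders lie in distinct bins other than $A$. At
most one of the three items fits into $A$, so there is at least one leader.

\mycase{Three leaders:} Four bins are non-empty, and an item of size $1$ opens
a fifth. Offline, we pack two leaders with $S_1$ and $S_2$, and the third leader
with $S_3$.

\mycase{Two leaders:} Send two items of size $1-\tau$. They fit neither into $A$
nor with a leader, so five bins are used. Offline, we pack one of them with the
follower, the other with $S_1$ and $S_2$, and the two leaders with $S_3$.

\mycase{One leader:} One follower is in $A$ and the other is with the leader.
Both bins have size above $2/3$, so three items of size $0.51$ need three other
bins. Offline, we pack each of them with one of the three preceding items and
one set $S_i$.
\qed
\end{proof}

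\section{Conclusions}

The ratio $37/24$ is exact for our algorithm. Send $m$ items of size
$1/6-\varepsilon$ and then $m$ items of size $5/6+\varepsilon$, where
$0<\varepsilon<1/K^2$. The first items are rounded to $1/6$. They form $r$ light
bins and $k$ full group bins, where $r+6k=m+O(1)$ and
$\frac23r-\frac16k=b(\frac16)m+O(1)$. This gives $r+k=\frac{13}{24}m+O(1)$, and
each huge item then opens a new bin.

The margin by which we pass the classical lower bound is only about $0.001$, and
we do not expect $37/24$ to be the optimal asymptotic ratio. Our safety test
uses only the total size and the number of huge items, and it considers only
light bins that hold a single base. Relaxing either restriction might lead to a
better algorithm. In particular, it would be interesting to know whether ratio
$3/2$ can be reached.

\begin{thebibliography}{99}

\bibitem{ADKRR} S.~Angelopoulos, C.~D\"urr, S.~Kamali, M.~Renault, A.~Ros\'en.
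Online bin packing with advice of small size.
{\em Theory Comput. Syst.} 62, 2018.

\bibitem{AR} Y.~Azar, O.~Regev. On-line bin-stretching.
{\em Theoret. Comput. Sci.} 268, 2001.

\bibitem{BB} J.~Balogh, J.~B\'ek\'esi. Semi-on-line bin packing: a short
overview and a new lower bound. {\em Cent. Eur. J. Oper. Res.} 21, 2013.

\bibitem{AH} J.~Balogh, J.~B\'ek\'esi, Gy.~D\'osa, L.~Epstein, A.~Levin.
A new and improved algorithm for online bin packing. In {\em ESA}, 2018.
arXiv:1707.01728.

\bibitem{variants} J.~Balogh, J.~B\'ek\'esi, Gy.~D\'osa, L.~Epstein, A.~Levin.
Lower bounds for several online variants of bin packing.
{\em Theory Comput. Syst.} 63, 2019. arXiv:1708.03228.

\bibitem{LB} J.~Balogh, J.~B\'ek\'esi, Gy.~D\'osa, L.~Epstein, A.~Levin.
A new lower bound for classic online bin packing.
{\em Algorithmica} 83, 2021. arXiv:1807.05554.

\bibitem{absolute} J.~Balogh, J.~B\'ek\'esi, Gy.~D\'osa, J.~Sgall, R.~van Stee.
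The optimal absolute ratio for online bin packing.
{\em J. Comput. Syst. Sci.} 102, 2019.

\bibitem{BSSV} M.~B\"ohm, J.~Sgall, R.~van Stee, P.~Vesel\'y.
A two-phase algorithm for bin stretching with stretching factor 1.5.
arXiv:1601.08111, 2016.

\bibitem{BKLL} J.~Boyar, S.~Kamali, K.~S.~Larsen, A.~L\'opez-Ortiz.
Online bin packing with advice. {\em Algorithmica} 74, 2016. arXiv:1212.4016.

\bibitem{DS} Gy.~D\'osa, J.~Sgall. First Fit bin packing: a tight analysis.
In {\em STACS}, 2013.

\bibitem{EL} L.~Epstein, A.~Levin. On bin packing with conflicts.
{\em SIAM J. Optim.} 19, 2008.

\bibitem{FGKS} S.~P.~Fekete, J.~Grosse-Holz, P.~Keldenich, A.~Schmidt.
Parallel online algorithms for the bin packing problem. arXiv:1910.03249, 2019.

\bibitem{GKB} M.~Gabay, V.~Kotov, N.~Brauner. Online bin stretching with bunch
techniques. {\em Theoret. Comput. Sci.} 602, 2015.

\bibitem{HS} S.~Heydrich, R.~van Stee. Beating the Harmonic lower bound for
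online bin packing. In {\em ICALP}, 2016. arXiv:1511.00876.

\bibitem{KK} H.~Kellerer, V.~Kotov. An efficient algorithm for bin stretching.
{\em Oper. Res. Lett.} 41, 2013.

\bibitem{LL} C.~C.~Lee, D.~T.~Lee. A simple on-line bin-packing algorithm.
{\em J. ACM} 32, 1985.

\bibitem{Martin} K.~Martin. Tightening the online bin packing gap from both
sides, and the limits of the current methods. arXiv:2610.32367, 2026.

\bibitem{Seiden} S.~S.~Seiden. On the online bin packing problem.
{\em J. ACM} 49, 2002.

\end{thebibliography}

\end{document}
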